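\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,mathtools,bm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\RT}{\mathcal{RT}}
\newcommand{\Oext}{\Omega^{\mathrm{ext}}}
\newcommand{\uext}{u^{\mathrm{ext}}}
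\newcommand{\eext}{e^{\mathrm{ext}}}
\newcommand{\gint}{\gamma^{\mathrm{int}}}
\newcommand{\gext}{\gamma^{\mathrm{ext}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dual}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\osc}{\mathrm{osc}}

\title[Guaranteed and efficient estimates for transmission problems]{Guaranteed and efficient a~posteriori error estimates for full-space transmission problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two-sided \textsl{a~posteriori} estimates for the potential error of FEM-BEM approximations to a nonlinear transmission problem in two and three dimensions. The upper bound applies to every conforming approximation with finite error. It contains no unknown constant and needs neither an exterior mesh nor additional regularity of the data. Up to oscillation terms in the volume, it is also a lower bound on all shape-regular meshes, with a constant independent of the polynomial degree. The proof uses the field that the exterior representation formula produces in the interior domain. We also show that the recent bound of Freiszlinger, Pauly, Praetorius, and Schomburg, as well as the classical weighted-residual estimator, can exceed the sum of error and data oscillations by an arbitrarily large factor. Finally, we prove convergence of an adaptive algorithm steered by the new estimator.
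\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded Lipschitz polytope $\Omega\subset\R^d$, $d\in\{2,3\}$, whose boundary $\Gamma$ is connected. We write $\bm n$ for its outer unit normal and $\Oext\coloneqq\R^d\setminus\overline\Omega$. For data $f\in L^2(\Omega)$, $g_D\in H^{1/2}(\Gamma)$, and $g_N\in H^{-1/2}(\Gamma)$, the full-space transmission problem reads
\begin{subequations}\label{eq:problem}
\begin{align}
 -\Div(\AAA\nabla u)&=f&&\text{in }\Omega,\\
 -\Delta\uext&=0&&\text{in }\Oext,\\
 u-\uext&=g_D&&\text{on }\Gamma,\\
 (\AAA\nabla u-\nabla\uext)\cdot\bm n&=g_N&&\text{on }\Gamma,\\
 \uext(x)&=\OO(\abs{x}^{-1})&&\text{as }\abs x\to\infty.\label{eq:radiation}
\end{align}
\end{subequations}
The map $\AAA\colon\R^d\to\R^d$ may be nonlinear. We assume that, with known constants $0<m\le L$,
\begin{equation}\label{eq:mon}
 m\abs{x-y}^2\le(\AAA x-\AAA y)\cdot(x-y),\qquad
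 \abs{\AAA x-\AAA y}\le L\abs{x-y}\qquad\text{for all }x,y\in\R^d.
\end{equation}
For $d=2$, we assume $\diam(\Omega)<1$ and allow an additional multiple of $\log\abs x$ in~\eqref{eq:radiation}.

A coupling of finite and boundary elements produces approximations $u_\ell$ of $u$ and $\phi_\ell$ of $\phi=\nabla\uext\cdot\bm n$. The representation formula then gives an approximation $\uext_\ell$ of $\uext$. We are interested in the potential error
\begin{equation}\label{eq:error}
 \EE_\ell\coloneqq\bigl(\dual{\AAA\nabla u-\AAA\nabla u_\ell}{\nabla(u-u_\ell)}_\Omega+\norm{\nabla(\uext-\uext_\ell)}_{\Oext}^2\bigr)^{1/2}.
\end{equation}
Freiszlinger, Pauly, Praetorius, and Schomburg recently derived the first functional upper bound for this quantity. Their main theorem~\cite[Section~3.2]{FPPS26} assumes $g_D,u_\ell|_\Gamma\in H^1(\Gamma)$ and $g_N,\phi_\ell\in L^2(\Gamma)$, and states
\begin{equation}\label{eq:old}
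\begin{split}
 \EE_\ell&\le m^{-1/2}\norm{\AAA\nabla u_\ell-\bm\sigma_\ell}_\Omega+\norm{\nabla w_\ell}_{\Oext}+\pi^{-1}m^{-1/2}\norm{h_\ell(1-Q^\Omega_\ell)f}_\Omega\\
 &\quad+C_D\norm{h_\ell^{1/2}\nabla_\Gamma(1-J_\ell)G_\ell}_\Gamma+C_Nm^{-1/2}\norm{h_\ell^{1/2}(1-Q_\ell^\Gamma)\Phi_\ell}_\Gamma.
\end{split}
\end{equation}
Here, $G_\ell$ is the residual of the Dirichlet transmission condition, $\Phi_\ell=g_N+\nabla\uext_\ell\cdot\bm n$, and $Q_\ell^\Omega,Q_\ell^\Gamma,J_\ell$ project onto piecewise polynomials. Moreover, $\bm\sigma_\ell$ is an equilibrated flux with normal trace $Q_\ell^\Gamma\Phi_\ell$, and $w_\ell$ extends $J_\ell G_\ell$ to $\Oext$.

The estimate~\eqref{eq:old} has three limitations. The constant $C_D$ is generic, so that the right-hand side is not a known number. The function $w_\ell$ requires an exterior mesh, which is avoided in~\cite{FPPS26} only at the price of further unknown constants. Lastly, no converse estimate is available. In particular, the two terms in the second line are not data oscillations, since they contain nonlocal operators applied to $(u_\ell,\phi_\ell)$.

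Other estimators have similar limitations. The weighted-residual estimator for FEM-BEM couplings~\cite{CS95,AFFKMP13} is reliable with a generic constant. Its efficiency has been studied on quasi-uniform boundary meshes~\cite{Car96} and, for 2D BEM with smooth data and up to higher-order terms, on locally refined meshes~\cite{AFFKP13}. Local Neumann problems for the FEM part are used in~\cite{BS99}, and two-level estimators~\cite{MS99} need a saturation assumption. For Galerkin BEM, Faermann's estimator~\cite{Fae02} is reliable and efficient, with generic constants in both directions. Functional estimates in the sense of~\cite{Rep08} are discussed for the linear transmission problem in the notes~\cite{Pau}, and were introduced for BEM in~\cite{KPPRS21}. The most recent work in this direction that we know of is~\cite{BFPP26}. It proves optimal rates of adaptive BEM by showing that a functional estimator is locally equivalent to the weighted-residual estimator. Its upper bound still contains the analogue of the $C_D$-term.

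This work removes all three limitations. For $\AAA=\mathrm{id}$, the main results (Theorems~\ref{thm:upper} and~\ref{thm:twosided}) read
\begin{equation}\label{eq:new}
 \EE_\ell\le\eta_\ell+\dual{N_\ell}{G_\ell}_\Gamma^{1/2}+\dual{\psi_\ell}{V\psi_\ell}_\Gamma^{1/2}\le C_{\rm eff}\,(\EE_\ell+\osc_\ell).
\end{equation}
For general $\AAA$, the three terms carry factors that are explicit in $m$ and $L$. In~\eqref{eq:new}, $\eta_\ell$ is the standard equilibrated-flux estimator in $\Omega$, $V$ is the single-layer operator, and
\[
 N_\ell=\Phi_\ell-g_N-\phi_\ell,\qquad\psi_\ell=\bm\sigma_\ell\cdot\bm n-g_N-\phi_\ell.
\]
Thus, the second term is the integral of a product of two functions that are evaluated in~\eqref{eq:old} anyway. The term $\osc_\ell$ contains only the elementwise oscillations of $f$ and $\AAA\nabla u_\ell$. Both inequalities hold for every $(u_\ell,\phi_\ell)\in H^1(\Omega)\times H^{-1/2}(\Gamma)$ with $\EE_\ell<\infty$, and $C_{\rm eff}$ depends neither on the local mesh size nor on any polynomial degree. We are not aware of an earlier estimator for FEM-BEM couplings that is both free of unknown constants and provably efficient.

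The lower bound in~\eqref{eq:new} cannot be obtained by a finer analysis of~\eqref{eq:old}. Proposition~\ref{prop:counter} shows that it is false for~\eqref{eq:old} and for the weighted-residual estimator, even for exact Galerkin solutions and smooth data.

The main idea is to evaluate the representation formula for $\uext_\ell$ also inside $\Omega$. This gives a harmonic function $v_\ell$, the \emph{null field}, which vanishes for the exact solution. Its Cauchy data are $(G_\ell,N_\ell)$. Hence, $v_\ell$ extends the Dirichlet residual exactly and with minimal energy, and this energy is a boundary integral. No discrete extension is needed, and therefore no projection of $G_\ell$ or $\Phi_\ell$.

Several ingredients are known. Sayas~\cite{Say09} used discrete potentials on both sides of $\Gamma$ to prove stability of couplings. The residual of the second Calder\'on equation serves as an error indicator for BEM in~\cite{PGZ96,SS00}. Our upper bound is a version of the hypercircle argument of Prager and Synge~\cite{PS47}. The local flux construction and its polynomial-degree-robust stability are taken from~\cite{DM99,BPS09,EV15,EV20,CV22}.

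\subsection*{Outline}
Section~\ref{sec:prelim} fixes the notation and recalls the results that we use. Section~\ref{sec:apost} contains the error identity (Lemma~\ref{lem:identity}), the guaranteed upper bound (Theorem~\ref{thm:upper}), the construction of the flux, and the two-sided estimate (Theorem~\ref{thm:twosided}). Section~\ref{sec:adaptive} localizes the estimator and proves convergence of the resulting adaptive algorithm (Theorem~\ref{thm:conv}). Section~\ref{sec:examples} gives three analytical examples, which concern the sharpness of~\eqref{eq:new} and its relation to~\eqref{eq:old}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
The $L^2$ product and norm on a set $U$ are $\dual\cdot\cdot_U$ and $\norm\cdot_U$. The symbol $\dual\cdot\cdot_\Gamma$ also stands for the duality pairing of $H^{-1/2}(\Gamma)$ and $H^{1/2}(\Gamma)$. The interior and exterior traces are $\gint_0,\gext_0$, where $\gint_0$ is usually omitted. The normal derivatives $\gint_1,\gext_1$ are both taken in the direction $\bm n$. The symbols $\lesssim$ and $\simeq$ hide constants whose dependencies are given in the respective statement.

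\subsection{Function spaces}
Let $\HH$ be the space of harmonic functions on $\Oext$ that are $H^1$ on bounded subsets and $\OO(\abs x^{-1})$ at infinity. Their gradients are $\OO(\abs x^{-2})$ and hence square integrable. Green's formula gives
\begin{subequations}\label{eq:green}
\begin{align}
 \dual{\gint_1v}{w}_\Gamma&=\dual{\nabla v}{\nabla w}_\Omega&&\text{for }v,w\in H^1(\Omega)\text{ with }\Delta v=0,\label{eq:greenint}\\
 \dual{\gext_1v}{\gext_0w}_\Gamma&=-\dual{\nabla v}{\nabla w}_{\Oext}&&\text{for }v,w\in\HH.\label{eq:greenext}
\end{align}
\end{subequations}
In both cases, the $H^{-1/2}(\Gamma)$ norm of the normal derivative of $v$ is bounded by a multiple of the $L^2$ norm of $\nabla v$. Our test space on $\R^d$ is
\[
 \XX\coloneqq\{w\in H^1_{\rm loc}(\R^d): w|_{\Oext}\in\HH\}.
\]
There is a constant $C_\Gamma$, depending only on $\Gamma$, such that each function in $\HH$ has an extension $w\in\XX$ with
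\begin{equation}\label{eq:extension}
 \norm{\nabla w}_\Omega\le C_\Gamma\norm{\nabla w}_{\Oext}.
\end{equation}
To see this, fix a ball $B\supset\overline\Omega$, subtract the mean over the connected Lipschitz domain $B\cap\Oext$, apply the Poincar\'e inequality and an extension operator, and add the mean again.

\subsection{Boundary integral operators}
We use the single- and double-layer potentials $\widetilde V,\widetilde K$ of the Laplacian and the associated operators $V,K,K',W$; see~\cite[Chapters~6--8]{McL00} for the following facts. For $\chi\in H^{-1/2}(\Gamma)$ and $g\in H^{1/2}(\Gamma)$, the potential $U=\widetilde Kg-\widetilde V\chi$ is harmonic off $\Gamma$. It depends continuously on $(g,\chi)$ in $H^1(\Omega)$ and in $H^1$ of bounded subsets of $\Oext$. Its traces are
\begin{equation}\label{eq:jumps}
\begin{aligned}
 \gint_0U&=(K-1/2)g-V\chi,&\qquad\gext_0U&=\gint_0U+g,\\
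 \gint_1U&=-Wg-(K'+1/2)\chi,&\gext_1U&=\gint_1U+\chi.
\end{aligned}
\end{equation}
Moreover, $\norm\chi_V\coloneqq\dual\chi{V\chi}_\Gamma^{1/2}$ is an equivalent norm on $H^{-1/2}(\Gamma)$. If $d=3$ or $\dual\chi1_\Gamma=0$, then $U|_{\Oext}\in\HH$ and $\widetilde V\chi\in\XX$. In this case, \eqref{eq:green} and~\eqref{eq:jumps} show
\begin{equation}\label{eq:slp}
 \dual\chi w_\Gamma=\dual{\nabla\widetilde V\chi}{\nabla w}_{\R^d}\quad\text{for all }w\in\XX,
 \qquad\text{and}\qquad\norm{\nabla\widetilde V\chi}_{\R^d}=\norm\chi_V.
\end{equation}

\subsection{Meshes and discrete spaces}
Let $\TT_\ell$ be a conforming simplicial mesh of $\Omega$ that is $\kappa$-shape regular, i.e., $h_T\coloneqq\diam(T)\le\kappa\abs T^{1/d}$ for all $T\in\TT_\ell$. Its mesh-size function is $h_\ell$, its set of vertices is $\NN_\ell$, and its set of boundary facets is $\TT_\ell^\Gamma$. We write $\PP^r(\cdot)$ for piecewise polynomials of degree at most $r$, $\Sp^r(\cdot)$ for the continuous ones, and $\Sp^1_0(\TT_\ell)\coloneqq\Sp^1(\TT_\ell)\cap H^1_0(\Omega)$. The $L^2$ projection onto $\PP^r(\TT_\ell)$ is $Q_r$, and it acts componentwise on vector fields. By $\RT^r(\cdot)\coloneqq\PP^r(\cdot)^d+x\,\PP^r(\cdot)$, we denote the broken Raviart--Thomas space. We recall from~\cite{PW60,Beb03} that
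\begin{equation}\label{eq:pw}
 \norm{(1-Q_0)w}_T\le\frac{h_T}\pi\norm{\nabla w}_T\qquad\text{for all }w\in H^1(T).
\end{equation}

For $z\in\NN_\ell$, let $\zeta_z$ be the hat function, $\TT_\ell[z]$ the set of elements containing $z$, $\omega_z$ the interior of their union, and $h_z\coloneqq\diam(\omega_z)$. Let $\Gamma_z$ be the union of the facets in $\TT_\ell^\Gamma$ that contain $z$, so that $\Gamma_z=\emptyset$ for $z\in\Omega$. We denote by $c_z(w)$ the mean of $w$ over $\omega_z$ if $z\in\Omega$, and over $\Gamma_z$ if $z\in\Gamma$. The Poincar\'e--Friedrichs inequality on patches and the product rule give
\begin{equation}\label{eq:pf}
 h_z^{-1}\norm{w-c_z(w)}_{\omega_z}+\norm{\nabla[\zeta_z(w-c_z(w))]}_{\omega_z}\lesssim\norm{\nabla w}_{\omega_z}\qquad\text{for all }w\in H^1(\omega_z),
\end{equation}
with a constant depending only on $\kappa$.

Let $H^1_*(\omega_z)$ consist of the functions in $H^1(\omega_z)$ with zero mean if $z\in\Omega$, and with zero trace on $\Gamma_z$ if $z\in\Gamma$. Let $\bm V_z^r$ consist of the fields in $\RT^r(\TT_\ell[z])\cap H(\Div,\omega_z)$ with zero normal trace on $\partial\omega_z\setminus\Gamma_z$. We need the following known result; see~\cite[Theorem~7]{BPS09} and~\cite{EV15} for $d=2$, and~\cite[Corollaries~3.3 and~3.8]{EV20} and~\cite[Proposition~3.1]{CV22} for $d=3$.

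\begin{lemma}[Stable discrete minimization]\label{lem:stable}
Let $r\ge0$, $\bm\tau\in\RT^r(\TT_\ell[z])$, and $g\in\PP^r(\TT_\ell[z])$, where $\dual g1_{\omega_z}=0$ if $z\in\Omega$. Then,
\begin{equation}\label{eq:stable}
 \min_{\substack{\bm\sigma\in\bm V_z^r\\ \Div\bm\sigma=g}}\norm{\bm\sigma-\bm\tau}_{\omega_z}
 \le C_{\rm st}\sup_{\substack{w\in H^1_*(\omega_z)\\ \norm{\nabla w}_{\omega_z}=1}}\bigl(\dual gw_{\omega_z}+\dual{\bm\tau}{\nabla w}_{\omega_z}\bigr),
\end{equation}
where $C_{\rm st}$ depends only on $\kappa$.\qed
\end{lemma}

In~\cite{CV22}, the supremum is replaced by the corresponding minimum over $H(\Div,\omega_z)$. The two agree, since that minimum is attained at $\bm\tau-\nabla y$, where $y\in H^1_*(\omega_z)$ is the Riesz representative of the functional in~\eqref{eq:stable}.

\subsection{The null field and the symmetric coupling}\label{sec:coupling}
With any pair $(u_\ell,\phi_\ell)\in H^1(\Omega)\times H^{-1/2}(\Gamma)$, we associate
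\begin{equation}\label{eq:potential}
 U_\ell\coloneqq\widetilde K(u_\ell-g_D)-\widetilde V\phi_\ell,\qquad
 \uext_\ell\coloneqq U_\ell|_{\Oext},\qquad v_\ell\coloneqq U_\ell|_\Omega.
\end{equation}
By~\eqref{eq:jumps}, the Cauchy data of the null field $v_\ell$ are
\begin{equation}\label{eq:GN}
\begin{split}
 G_\ell&\coloneqq\gint_0v_\ell=(K-1/2)(u_\ell-g_D)-V\phi_\ell,\\
 N_\ell&\coloneqq\gint_1v_\ell=-W(u_\ell-g_D)-(K'+1/2)\phi_\ell.
\end{split}
\end{equation}
The functions $\uext_\ell$, $G_\ell$, and $\Phi_\ell\coloneqq g_N+\phi_\ell+N_\ell$ are the same as in~\cite{FPPS26}. We further define the interior residual
\begin{equation}\label{eq:R}
 R_\ell(w)\coloneqq\dual fw_\Omega+\dual{g_N+\phi_\ell}w_\Gamma-\dual{\AAA\nabla u_\ell}{\nabla w}_\Omega\qquad\text{for }w\in H^1(\Omega).
\end{equation}

Let $X\subseteq H^1(\Omega)$ and $Y\subseteq H^{-1/2}(\Gamma)$ be closed subspaces containing the constants. In this notation, $(u_\ell,\phi_\ell)\in X\times Y$ is the Galerkin solution of the symmetric Costabel--Han coupling if
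\begin{equation}\label{eq:sym}
 R_\ell(w)+\dual{N_\ell}w_\Gamma=0\quad\text{and}\quad\dual\chi{G_\ell}_\Gamma=0\qquad\text{for all }(w,\chi)\in X\times Y.
\end{equation}
By~\cite[Sections~2.2 and~5]{AFFKMP13}, this is equivalent to the Galerkin formulation of one fixed equation with a strongly monotone and Lipschitz continuous operator. Hence, \eqref{eq:sym} is uniquely solvable, and the C\'ea lemma holds in the norm of $H^1(\Omega)\times H^{-1/2}(\Gamma)$ for any two nested pairs of such spaces.

The exact solution $(u,\phi)$ corresponds to the full spaces, and $\uext$ is its exterior potential. Its null field has zero trace by~\eqref{eq:sym} and therefore vanishes. Consequently, $\gext_0\uext=u-g_D$, $\gext_1\uext=\phi$, and
\begin{equation}\label{eq:weak}
 \dual{\AAA\nabla u}{\nabla w}_\Omega=\dual fw_\Omega+\dual{g_N+\phi}w_\Gamma\qquad\text{for all }w\in H^1(\Omega).
\end{equation}

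\section{A posteriori error estimation}\label{sec:apost}

In this section, $(u_\ell,\phi_\ell)\in H^1(\Omega)\times H^{-1/2}(\Gamma)$ need not be discrete or solve any equation. We abbreviate
\[
 e_\ell\coloneqq u-u_\ell,\qquad\eext_\ell\coloneqq\uext-\uext_\ell,\qquad\bm d_\ell\coloneqq\AAA\nabla u-\AAA\nabla u_\ell.
\]
From~\eqref{eq:R} and~\eqref{eq:weak}, we get
\begin{equation}\label{eq:Rerr}
 R_\ell(w)=\dual{\bm d_\ell}{\nabla w}_\Omega-\dual{\phi-\phi_\ell}w_\Gamma\qquad\text{for all }w\in H^1(\Omega).
\end{equation}
For $d=2$, and only then, we assume the flux balance
\begin{equation}\label{eq:balance}
 R_\ell(1)=\dual f1_\Omega+\dual{g_N+\phi_\ell}1_\Gamma=0.
\end{equation}
This is equivalent to $\EE_\ell<\infty$. Indeed, $R_\ell(1)=\dual{\phi_\ell-\phi}1_\Gamma$ is, up to a nonzero factor, the coefficient of $\log\abs x$ in the expansion of $\eext_\ell=\widetilde Ke_\ell-\widetilde V(\phi-\phi_\ell)$ at infinity. Solutions of~\eqref{eq:sym} satisfy~\eqref{eq:balance}, because $\dual{N_\ell}1_\Gamma=0$. For other approximations, it can be enforced by adding a computable constant to $\phi_\ell$. In both dimensions, we now have $\eext_\ell\in\HH$.

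\subsection{Error identity}
The pair $(e_\ell,\eext_\ell)$ jumps across $\Gamma$ and is therefore not an admissible test function. Subtracting the null field removes the jump.

\begin{lemma}\label{lem:identity}
The function $\widehat e_\ell$ defined by $\widehat e_\ell\coloneqq e_\ell-v_\ell$ in $\Omega$ and $\widehat e_\ell\coloneqq\eext_\ell$ in $\Oext$ belongs to $\XX$. For all $w\in\XX$, we have
\begin{equation}\label{eq:identity}
 \dual{\bm d_\ell-\nabla v_\ell}{\nabla w}_\Omega+\dual{\nabla\eext_\ell}{\nabla w}_{\Oext}=R_\ell(w).
\end{equation}
Moreover,
\begin{equation}\label{eq:mu}
 \mu_\ell\coloneqq\dual{N_\ell}{G_\ell}_\Gamma^{1/2}=\norm{\nabla v_\ell}_\Omega=\min\{\norm{\nabla w}_\Omega:w\in H^1(\Omega),\ w|_\Gamma=G_\ell\}.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:jumps}, $\gext_0\uext_\ell=u_\ell-g_D+G_\ell$ and $\gext_1\uext_\ell=\phi_\ell+N_\ell$. Subtracting these from the Cauchy data of $\uext$, we find
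\begin{equation}\label{eq:cauchy}
 \gext_0\eext_\ell=e_\ell-G_\ell\qquad\text{and}\qquad\gext_1\eext_\ell=\phi-\phi_\ell-N_\ell\qquad\text{on }\Gamma.
\end{equation}
The first relation shows $\widehat e_\ell\in\XX$. The second one and~\eqref{eq:green} give
\[
 \dual{\phi-\phi_\ell}w_\Gamma=\dual{\nabla v_\ell}{\nabla w}_\Omega-\dual{\nabla\eext_\ell}{\nabla w}_{\Oext}\qquad\text{for all }w\in\XX.
\]
Inserting this into~\eqref{eq:Rerr} proves~\eqref{eq:identity}. Since $v_\ell$ is harmonic, \eqref{eq:mu} follows from~\eqref{eq:greenint} and the Dirichlet principle.
\end{proof}

We also note that $v_\ell=\widetilde V(\phi-\phi_\ell)-\widetilde Ke_\ell$ in $\Omega$. Together with~\eqref{eq:cauchy} and~\eqref{eq:greenext}, this yields
\begin{equation}\label{eq:continuity}
 \EE_\ell+\norm{v_\ell}_{H^1(\Omega)}\lesssim\norm{e_\ell}_{H^1(\Omega)}+\norm{\phi-\phi_\ell}_{H^{-1/2}(\Gamma)},
\end{equation}
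with a constant depending only on $\Omega$ and $L$.

\subsection{Guaranteed upper bound}
We call $\bm\sigma_\ell\in H(\Div,\Omega)$ \emph{equilibrated} if
\begin{equation}\label{eq:equilibrated}
 \dual{f+\Div\bm\sigma_\ell}1_T=0\qquad\text{for all }T\in\TT_\ell.
\end{equation}
No boundary condition is imposed. For such a flux, let
\begin{equation}\label{eq:etanu}
\begin{gathered}
 \eta_\ell(T)\coloneqq\norm{\AAA\nabla u_\ell-\bm\sigma_\ell}_T+\frac{h_T}\pi\norm{f+\Div\bm\sigma_\ell}_T,\\
 \psi_\ell\coloneqq\bm\sigma_\ell\cdot\bm n-g_N-\phi_\ell,\qquad\nu_\ell\coloneqq\norm{\psi_\ell}_V.
\end{gathered}
\end{equation}
For $\mathcal U\subseteq\TT_\ell$, we write $\eta_\ell(\mathcal U)^2\coloneqq\sum_{T\in\mathcal U}\eta_\ell(T)^2$ and $\eta_\ell\coloneqq\eta_\ell(\TT_\ell)$. The same convention applies to all local quantities below.

\begin{theorem}[Guaranteed upper bound]\label{thm:upper}
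Every equilibrated flux $\bm\sigma_\ell$ satisfies
\begin{equation}\label{eq:upper}
 \EE_\ell\le\MM_\ell\coloneqq m^{-1/2}\,\eta_\ell+C_\AAA\,\mu_\ell+\max\{1,m^{-1/2}\}\,\nu_\ell
\end{equation}
with $C_\AAA\coloneqq(1+L)\,m^{-1/2}$. If $\AAA$ is the gradient of a function $\R^d\to\R$, then~\eqref{eq:upper} holds with the smaller constant $C_\AAA\coloneqq\max\{L,m^{-1}\}^{1/2}$.
\end{theorem}

The second case includes symmetric matrices and all nonlinearities of the form $\AAA x=a(\abs x)\,x$.

\begin{proof}
We first bound the residual and then treat the two cases.

\textbf{Step~1 (residual).} For $w\in H^1(\Omega)$, integration by parts gives
\[
 R_\ell(w)+\dual{\psi_\ell}w_\Gamma=\dual{\bm\sigma_\ell-\AAA\nabla u_\ell}{\nabla w}_\Omega+\dual{f+\Div\bm\sigma_\ell}w_\Omega.
\]
By~\eqref{eq:equilibrated}, we may replace $w$ by $(1-Q_0)w$ in the last term. Hence, \eqref{eq:pw} shows
\begin{equation}\label{eq:resint}
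 \abs{R_\ell(w)+\dual{\psi_\ell}w_\Gamma}\le\sum_{T\in\TT_\ell}\eta_\ell(T)\norm{\nabla w}_T\le\eta_\ell\norm{\nabla w}_\Omega.
\end{equation}
The choice $w=1$ gives $\dual{\psi_\ell}1_\Gamma=-R_\ell(1)$, which vanishes for $d=2$. Thus, \eqref{eq:slp} applies to $\psi_\ell$ and yields
\begin{equation}\label{eq:resfull}
 \abs{R_\ell(w)}\le\eta_\ell\norm{\nabla w}_\Omega+\nu_\ell\norm{\nabla w}_{\R^d}
 \le\alpha\bigl(m\norm{\nabla w}_\Omega^2+\norm{\nabla w}_{\Oext}^2\bigr)^{1/2}\quad\text{for all }w\in\XX,
\end{equation}
where $\alpha\coloneqq m^{-1/2}\eta_\ell+\max\{1,m^{-1/2}\}\nu_\ell$.

\textbf{Step~2 (general $\AAA$).} We work in $L^2(\Omega)^d\times L^2(\Oext)^d$ with scalar product $\dual\cdot\cdot$ and norm $\norm\cdot$. Let
\[
 \bm x\coloneqq(m^{1/2}\nabla e_\ell,\nabla\eext_\ell),\quad
 \bm y\coloneqq(m^{-1/2}\bm d_\ell,\nabla\eext_\ell),\quad
 \bm z\coloneqq(m^{1/2}\nabla(e_\ell-v_\ell),\nabla\eext_\ell).
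\]
From~\eqref{eq:mon} and~\eqref{eq:mu}, we get
\[
 \dual{\bm y}{\bm x}=\EE_\ell^2,\qquad\norm{\bm x}\le\EE_\ell,\qquad\norm{\bm y}\le\frac Lm\norm{\bm x},\qquad\norm{\bm x-\bm z}=m^{1/2}\mu_\ell.
\]
The identity~\eqref{eq:identity} with $w=\widehat e_\ell$ and~\eqref{eq:resfull} give
\[
 \abs{\dual{\bm y}{\bm z}}=\abs{R_\ell(\widehat e_\ell)+\dual{\nabla v_\ell}{\nabla\widehat e_\ell}_\Omega}\le(\alpha+m^{-1/2}\mu_\ell)\norm{\bm z}.
\]
Let $t\bm z$ be the orthogonal projection of $\bm x$ onto the span of $\bm z$. Then, $\norm{t\bm z}\le\norm{\bm x}$ and $\norm{\bm x-t\bm z}\le\norm{\bm x-\bm z}$. Therefore,
\[
 \EE_\ell^2=\dual{\bm y}{t\bm z}+\dual{\bm y}{\bm x-t\bm z}\le(\alpha+m^{-1/2}\mu_\ell)\,\EE_\ell+Lm^{-1/2}\mu_\ell\,\EE_\ell.
\]
This is~\eqref{eq:upper} with $C_\AAA=(1+L)m^{-1/2}$.

\textbf{Step~3 (secant matrix).} Now let $\AAA$ be a gradient. We claim that $\bm d_\ell=\bm B\nabla e_\ell$ for some measurable field $\bm B$ of symmetric matrices with eigenvalues in $[m,L]$. The mollifications $\AAA_\varepsilon$ of $\AAA$ are gradients, satisfy~\eqref{eq:mon}, and converge uniformly to $\AAA$. Hence, $\bm B_\varepsilon\coloneqq\int_0^1D\AAA_\varepsilon(\nabla u_\ell+t\nabla e_\ell)\,dt$ is symmetric with eigenvalues in $[m,L]$, and $\bm B_\varepsilon\nabla e_\ell\to\bm d_\ell$ in $L^2(\Omega)$. Any weak-$*$ accumulation point $\bm B$ in $L^\infty(\Omega)^{d\times d}$ has the claimed properties.

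\textbf{Step~4 (hypercircle).} We redefine $\bm x\coloneqq(\bm B^{1/2}\nabla e_\ell,\nabla\eext_\ell)$ and set $\bm b_\pm\coloneqq(\bm B^{\pm1/2}\nabla v_\ell,0)$. Then, $\norm{\bm x}=\EE_\ell$, and~\eqref{eq:identity} and~\eqref{eq:resfull} show
\[
 \abs{\dual{\bm x-\bm b_-}{\bm x-\bm b_+}}=\abs{R_\ell(\widehat e_\ell)}\le\alpha\norm{\bm x-\bm b_+}.
\]
The orthogonal projection $\bm a$ of $\bm x-\bm b_-$ onto the span of $\bm x-\bm b_+$ thus satisfies $\norm{\bm a}\le\alpha$. Since $\bm x-\bm b_--\bm a$ and $\bm x-\bm b_+$ are orthogonal, their sum and their difference have the same norm, i.e., $\norm{2\bm x-\bm b_+-\bm b_--\bm a}=\norm{\bm b_+-\bm b_--\bm a}$. It follows that
\[
 2\EE_\ell\le2\alpha+\norm{\bm b_++\bm b_-}+\norm{\bm b_+-\bm b_-}.
\]
With $C\coloneqq\max\{L,m^{-1}\}^{1/2}\ge1$, the eigenvalues of $\bm B^{1/2}$ lie in $[C^{-1},C]$. Hence, $\norm{\bm b_+\pm\bm b_-}\le(C\pm C^{-1})\mu_\ell$, and we arrive at $\EE_\ell\le\alpha+C\mu_\ell$.
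\end{proof}

\begin{remark}[Evaluation]
Under the regularity assumed for~\eqref{eq:old}, we have $N_\ell\in L^2(\Gamma)$, and $\mu_\ell^2=\int_\Gamma(\Phi_\ell-g_N-\phi_\ell)\,G_\ell$ requires only the point values of $\Phi_\ell$ and $G_\ell$. The null field is never evaluated in the volume. If $g_N$, $\phi_\ell$, and $\bm\sigma_\ell$ are piecewise polynomials, then so is $\psi_\ell$, and $\nu_\ell^2$ costs one multiplication by a single-layer Galerkin matrix. No boundary integral equation is solved. As for~\eqref{eq:old}, the guarantee presupposes that the integrals in the estimator are evaluated exactly.
\end{remark}

The next corollary improves the dependence on $\AAA$. Its two parts correspond to the two variants of~\eqref{eq:old} given in~\cite[Section~3.2]{FPPS26}.

\begin{corollary}\label{cor:variants}
Let $\bm\sigma_\ell$ be equilibrated.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\AAA$ is a symmetric matrix, then $m^{-1/2}\eta_\ell$ in~\eqref{eq:upper} can be replaced by
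\[
 \Bigl(\sum_{T\in\TT_\ell}\Bigl[\norm{\AAA^{-1/2}(\AAA\nabla u_\ell-\bm\sigma_\ell)}_T+\frac{h_T}{\pi m^{1/2}}\norm{f+\Div\bm\sigma_\ell}_T\Bigr]^2\Bigr)^{1/2}.
\]
\item For general $\AAA$, we have $\EE_\ell\le m^{-1/2}\eta_\ell+C(\mu_\ell+\nu_\ell)$, where $C$ depends only on $\Gamma$.
\end{enumerate}
\end{corollary}

\begin{proof}
For~(i), take $\bm B=\AAA$. In Step~1, the left-hand side of~\eqref{eq:resint} is bounded by the stated quantity times $\norm{\AAA^{1/2}\nabla w}_\Omega$, and this suffices for Step~4.

For~(ii), let $\chi\coloneqq\phi-\phi_\ell-\psi_\ell=\gext_1\eext_\ell+N_\ell-\psi_\ell$. By~\eqref{eq:Rerr} and~\eqref{eq:resint}, we have $\dual\chi1_\Gamma=0$ and $\dual{\bm d_\ell}{\nabla e_\ell}_\Omega\le\eta_\ell\norm{\nabla e_\ell}_\Omega+\dual\chi{e_\ell}_\Gamma$. With~\eqref{eq:cauchy} and~\eqref{eq:greenext}, this becomes
\[
 \EE_\ell^2\le m^{-1/2}\eta_\ell\,\EE_\ell+\dual\chi{G_\ell}_\Gamma+\dual{N_\ell-\psi_\ell}{\gext_0\eext_\ell}_\Gamma.
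\]
Put $\beta\coloneqq\mu_\ell+\nu_\ell$. Since $\chi$ has zero mean, the Poincar\'e inequality for $v_\ell$ gives $\dual\chi{G_\ell}_\Gamma\lesssim\norm\chi_{H^{-1/2}(\Gamma)}\,\mu_\ell\lesssim(\EE_\ell+\beta)\beta$. If $w\in\XX$ extends $\eext_\ell$ as in~\eqref{eq:extension}, then~\eqref{eq:greenint} and~\eqref{eq:slp} bound the last term by $\beta\norm{\nabla w}_{\R^d}\lesssim\beta\,\EE_\ell$. Altogether, $\EE_\ell^2\le(m^{-1/2}\eta_\ell+C'\beta)\EE_\ell+(C'\beta)^2$, which implies the claim with $C=2C'$.
\end{proof}

\subsection{Computation of the auxiliary flux}\label{sec:flux}
Since~\eqref{eq:equilibrated} contains no boundary condition, we can use the patchwise equilibration for the \emph{Dirichlet} problem in $\Omega$ from~\cite{DM99,BPS09,EV15}. It involves only $f$ and $u_\ell$. To cover arbitrary $u_\ell$, we first lift the algebraic residual, as is usual for inexact solvers; cf.~\cite{PRVW20}. Let $\rho_\ell\in\Sp^1_0(\TT_\ell)$ solve
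\begin{equation}\label{eq:rho}
 \dual{\nabla\rho_\ell}{\nabla w}_\Omega=\dual fw_\Omega-\dual{\AAA\nabla u_\ell}{\nabla w}_\Omega\qquad\text{for all }w\in\Sp^1_0(\TT_\ell).
\end{equation}
We have $\rho_\ell=0$ as soon as the finite element equations hold for the interior hat functions. This is the case for the symmetric and the Johnson--N\'ed\'elec coupling, regardless of quadrature or compression in the boundary element matrices. Otherwise, \eqref{eq:rho} is a single sparse lowest-order Poisson problem.

Fix a degree $r\ge1$ and set
\[
 \bm\tau_\ell\coloneqq Q_{r-1}(\AAA\nabla u_\ell)+\nabla\rho_\ell,\qquad
 g_z\coloneqq\nabla\zeta_z\cdot\bm\tau_\ell-Q_r(\zeta_zf)\quad\text{for }z\in\NN_\ell.
\]
On $\omega_z$, we have $\zeta_z\bm\tau_\ell\in\RT^r(\TT_\ell[z])$ and $g_z\in\PP^r(\TT_\ell[z])$. For $z\in\Omega$, equation~\eqref{eq:rho} with $w=\zeta_z$ shows $\dual{g_z}1_{\omega_z}=0$. Hence, we may define
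\begin{equation}\label{eq:flux}
 \bm\sigma_z\coloneqq\operatorname*{arg\,min}_{\bm\sigma\in\bm V_z^r,\ \Div\bm\sigma=g_z}\norm{\bm\sigma-\zeta_z\bm\tau_\ell}_{\omega_z}
 \qquad\text{and}\qquad\bm\sigma_\ell\coloneqq\sum_{z\in\NN_\ell}\bm\sigma_z,
\end{equation}
where each $\bm\sigma_z$ is extended by zero. The associated oscillations are
\begin{equation}\label{eq:osc}
 \osc_\ell(T)\coloneqq h_T\norm{(1-Q_{r-1})f}_T+\norm{(1-Q_{r-1})\AAA\nabla u_\ell}_T.
\end{equation}
We also use the local residual norms
\begin{equation}\label{eq:locres}
 \norm{R_\ell}_{-1,z}\coloneqq\sup\{R_\ell(w):w\in H^1_0(\omega_z),\ \norm{\nabla w}_{\omega_z}=1\}\le\norm{\bm d_\ell}_{\omega_z},
\end{equation}
where the inequality follows from~\eqref{eq:Rerr}. The proof of the next proposition adapts the efficiency argument of~\cite{BPS09,EV15}.

\begin{proposition}\label{prop:flux}
The flux~\eqref{eq:flux} lies in $H(\Div,\Omega)$ and satisfies $\Div\bm\sigma_\ell=-Q_rf$. In particular, it is equilibrated. With a constant depending only on $\kappa$, we have
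\begin{equation}\label{eq:loceff}
 \eta_\ell(T)\lesssim\sum_{z\in\NN_\ell\cap T}\bigl(\norm{R_\ell}_{-1,z}+\norm{\nabla\rho_\ell}_{\omega_z}+\osc_\ell(\TT_\ell[z])\bigr)\qquad\text{for all }T\in\TT_\ell.
\end{equation}
\end{proposition}

\begin{proof}
The normal trace of $\bm\sigma_z$ vanishes on $\partial\omega_z\cap\Omega$, so that $\bm\sigma_\ell\in H(\Div,\Omega)$. Since the hat functions sum to one, $\Div\bm\sigma_\ell=\sum_zg_z=-Q_rf$.

Let $w\in H^1_*(\omega_z)$ with $\norm{\nabla w}_{\omega_z}=1$. Then, $c_z(w)=0$ and $\zeta_zw\in H^1_0(\omega_z)$. The product rule and~\eqref{eq:R} give
\begin{align*}
 \dual{g_z}w_{\omega_z}+\dual{\zeta_z\bm\tau_\ell}{\nabla w}_{\omega_z}
 &=-R_\ell(\zeta_zw)+\dual{\bm\tau_\ell-\AAA\nabla u_\ell}{\nabla(\zeta_zw)}_{\omega_z}\\
 &\quad+\dual{(1-Q_r)(\zeta_zf)}{(1-Q_0)w}_{\omega_z}.
\end{align*}
On each element $T$, we have
\begin{equation}\label{eq:tau}
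 \norm{\bm\tau_\ell-\AAA\nabla u_\ell}_T\le\norm{\nabla\rho_\ell}_T+\osc_\ell(T).
\end{equation}
Moreover, $\zeta_zQ_{r-1}f\in\PP^r(\TT_\ell)$ implies $\norm{(1-Q_r)(\zeta_zf)}_T\le\norm{(1-Q_{r-1})f}_T$. With~\eqref{eq:pw} and~\eqref{eq:pf}, Lemma~\ref{lem:stable} therefore yields
\[
 \norm{\bm\sigma_z-\zeta_z\bm\tau_\ell}_{\omega_z}\lesssim\norm{R_\ell}_{-1,z}+\norm{\nabla\rho_\ell}_{\omega_z}+\osc_\ell(\TT_\ell[z]).
\]
On $T$, we have $\bm\sigma_\ell-\bm\tau_\ell=\sum_{z\in\NN_\ell\cap T}(\bm\sigma_z-\zeta_z\bm\tau_\ell)$ and $h_T\norm{f+\Div\bm\sigma_\ell}_T\le\osc_\ell(T)$. Using~\eqref{eq:tau} once more, we obtain~\eqref{eq:loceff}.
\end{proof}

\subsection{Efficiency}
The two boundary terms can be estimated without any inverse inequality, and with constants that do not depend on the mesh.

\begin{lemma}\label{lem:boundary}
For every equilibrated flux,
\begin{equation}\label{eq:boundary}
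 \mu_\ell\le(m^{-1}+C_\Gamma^2)^{1/2}\,\EE_\ell\qquad\text{and}\qquad
 \nu_\ell\le\max\{1,Lm^{-1/2}\}\,\EE_\ell+\eta_\ell+\mu_\ell.
\end{equation}
\end{lemma}

\begin{proof}
Let $w\in\XX$ extend $\eext_\ell$ as in~\eqref{eq:extension}. By~\eqref{eq:cauchy}, the trace of $e_\ell-w$ is $G_\ell$. Hence, \eqref{eq:mu} gives $\mu_\ell\le\norm{\nabla e_\ell}_\Omega+C_\Gamma\norm{\nabla\eext_\ell}_{\Oext}$, and the Cauchy--Schwarz inequality proves the first estimate.

Next, let $s_\ell\coloneqq\widetilde V\psi_\ell\in\XX$, so that $\norm{\nabla s_\ell}_{\R^d}=\nu_\ell$. From~\eqref{eq:resint} and~\eqref{eq:identity}, we get
\[
 \nu_\ell^2=\dual{\psi_\ell}{s_\ell}_\Gamma\le\eta_\ell\nu_\ell+\abs{R_\ell(s_\ell)}
 \le\bigl[\eta_\ell+\mu_\ell+(\norm{\bm d_\ell}_\Omega^2+\norm{\nabla\eext_\ell}_{\Oext}^2)^{1/2}\bigr]\nu_\ell.
\]
The second estimate follows from $\norm{\bm d_\ell}_\Omega^2\le L^2m^{-1}\dual{\bm d_\ell}{\nabla e_\ell}_\Omega$.
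\end{proof}

\begin{theorem}[Two-sided estimate]\label{thm:twosided}
Let $(u_\ell,\phi_\ell)\in H^1(\Omega)\times H^{-1/2}(\Gamma)$ be arbitrary, subject to~\eqref{eq:balance} if $d=2$. Let $\bm\sigma_\ell$ be the flux~\eqref{eq:flux} of any degree $r\ge1$. Then, the quantity $\MM_\ell$ from~\eqref{eq:upper} satisfies
\begin{equation}\label{eq:twosided}
 \EE_\ell\le\MM_\ell\le C_{\rm eff}\,(\EE_\ell+\osc_\ell),
\end{equation}
where $C_{\rm eff}$ depends only on $\kappa$, $C_\Gamma$, $m$, and $L$.
\end{theorem}

\begin{proof}
The first inequality is Theorem~\ref{thm:upper}. By~\eqref{eq:weak}, the right-hand side of~\eqref{eq:rho} equals $\dual{\bm d_\ell}{\nabla w}_\Omega$, whence $\norm{\nabla\rho_\ell}_\Omega\le\norm{\bm d_\ell}_\Omega$. We square~\eqref{eq:loceff}, sum over $T$, and use~\eqref{eq:locres} and the finite overlap of the patches. This gives
\[
 \eta_\ell\lesssim\norm{\bm d_\ell}_\Omega+\osc_\ell\le Lm^{-1/2}\EE_\ell+\osc_\ell,
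\]
with a constant depending only on $\kappa$. Lemma~\ref{lem:boundary} bounds the other two terms of $\MM_\ell$.
\end{proof}

\begin{remark}[Oscillations]
No oscillations of $g_D$, $g_N$, or the nonlocal residuals appear in~\eqref{eq:twosided}. The second term in~\eqref{eq:osc} vanishes if $u_\ell\in\Sp^1(\TT_\ell)$. It also vanishes if $\AAA$ is linear and $u_\ell\in\Sp^p(\TT_\ell)$ with $p\le r$. In general, $\osc_\ell\to0$ as $r\to\infty$ on a fixed mesh, while $C_{\rm eff}$ does not change. Hence, $\limsup_{r\to\infty}\MM_\ell\le C_{\rm eff}\,\EE_\ell$ for every approximation. We do not claim that $C_{\rm eff}$ is robust with respect to $m$ and $L$.
\end{remark}

\section{Adaptive FEM-BEM algorithm}\label{sec:adaptive}

In this section, we fix $p,r\ge1$ and $q\ge0$. The pair $(u_\ell,\phi_\ell)$ is the solution of~\eqref{eq:sym} in $\Sp^p(\TT_\ell)\times\PP^q(\TT_\ell^\Gamma)$, and $\bm\sigma_\ell$ is given by~\eqref{eq:flux}. Then, $\rho_\ell=0$ and
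\begin{equation}\label{eq:galerkin}
 c_z(v_\ell)=0\quad\text{for }z\in\NN_\ell\cap\Gamma,\qquad
 R_\ell(w)=-\dual{\nabla v_\ell}{\nabla w}_\Omega\quad\text{for }w\in\Sp^1(\TT_\ell).
\end{equation}

\subsection{Local error indicators}
Recall $s_\ell=\widetilde V\psi_\ell$. For $z\in\NN_\ell$, we define
\begin{equation}\label{eq:indicators}
 \lambda_\ell(z)^2\coloneqq\eta_\ell(\TT_\ell[z])^2+\abs{\dual{N_\ell}{\zeta_zG_\ell}_\Gamma}+\abs{\dual{\psi_\ell}{\zeta_z(s_\ell-c_z(s_\ell))}_\Gamma}.
\end{equation}
The last two terms vanish at interior vertices. At boundary vertices, they involve $s_\ell$ only through its trace $V\psi_\ell$.

For coefficients $a=(a_z)_{z\in\NN_\ell}$ with $\abs{a_z}\le1$, let $\Pi_aw\coloneqq\sum_za_z\zeta_z(w-c_z(w))$. By~\eqref{eq:pf} and the finite overlap of the patches,
\begin{equation}\label{eq:Pi}
 \norm{h_\ell^{-1}\Pi_aw}_\Omega+\norm{\nabla\Pi_aw}_\Omega\lesssim\norm{\nabla w}_\Omega\qquad\text{for all }w\in H^1(\Omega).
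\end{equation}
Given $\ZZ\subseteq\NN_\ell$, let $a_z$ and $b_z$ be the signs of the two pairings in~\eqref{eq:indicators} for $z\in\ZZ$, and zero otherwise. Then, \eqref{eq:galerkin} and~\eqref{eq:greenint} show
\begin{equation}\label{eq:signs}
 \lambda_\ell(\ZZ)^2=\sum_{z\in\ZZ}\eta_\ell(\TT_\ell[z])^2+\dual{\nabla v_\ell}{\nabla\Pi_av_\ell}_\Omega+\dual{\psi_\ell}{\Pi_bs_\ell}_\Gamma.
\end{equation}

\begin{proposition}\label{prop:local}
We have $\lambda_\ell\coloneqq\lambda_\ell(\NN_\ell)\simeq\eta_\ell+\mu_\ell+\nu_\ell$, with constants depending only on $\kappa$ and $\Gamma$.
\end{proposition}

\begin{proof}
Combining~\eqref{eq:signs} for $\ZZ=\NN_\ell$ with~\eqref{eq:Pi}, $\norm{\psi_\ell}_{H^{-1/2}(\Gamma)}\lesssim\nu_\ell$, and $\norm{\nabla s_\ell}_\Omega\le\nu_\ell$, we get $\lambda_\ell^2\lesssim\eta_\ell^2+\mu_\ell^2+\nu_\ell^2$.

Conversely, $\eta_\ell\le\lambda_\ell$ and $\mu_\ell^2=\sum_z\dual{N_\ell}{\zeta_zG_\ell}_\Gamma\le\lambda_\ell^2$. The function $w\coloneqq\sum_zc_z(s_\ell)\zeta_z\in\Sp^1(\TT_\ell)$ equals $s_\ell-\Pi_as_\ell$ for $a\equiv1$, so that $\norm{\nabla w}_\Omega\lesssim\nu_\ell$. With~\eqref{eq:resint} and~\eqref{eq:galerkin}, we obtain
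\[
 \nu_\ell^2=\dual{\psi_\ell}{s_\ell-w}_\Gamma+\dual{\psi_\ell}w_\Gamma\le\lambda_\ell^2+(\eta_\ell+\mu_\ell)\norm{\nabla w}_\Omega\lesssim\lambda_\ell^2+\lambda_\ell\nu_\ell.
\]
Hence, $\nu_\ell\lesssim\lambda_\ell$.
\end{proof}

\subsection{Adaptive algorithm and convergence}
We use newest-vertex bisection, starting from a mesh $\TT_0$ that satisfies the matching condition of~\cite{Ste08}. All meshes are then uniformly shape regular.

\begin{algorithm}\label{alg}
\textbf{Input:} The mesh $\TT_0$, the degrees $p,q,r$, and $0<\theta\le1$.

For $\ell=0,1,2,\dots$, do the following:
\begin{enumerate}[label=\rm(\roman*)]
\item Solve~\eqref{eq:sym} in $\Sp^p(\TT_\ell)\times\PP^q(\TT_\ell^\Gamma)$.
\item Compute the flux~\eqref{eq:flux}, the bound $\MM_\ell$, and the indicators~\eqref{eq:indicators}.
\item Choose $\ZZ_\ell\subseteq\NN_\ell$ satisfying the D\"orfler criterion~\cite{Dor96} $\theta\lambda_\ell^2\le\lambda_\ell(\ZZ_\ell)^2$.
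\item Obtain $\TT_{\ell+1}$ by bisecting at least all elements with a vertex in $\ZZ_\ell$.
\end{enumerate}
\end{algorithm}

By Theorem~\ref{thm:upper}, the stopping criterion $\MM_\ell\le\mathrm{tol}$ certifies $\EE_\ell\le\mathrm{tol}$. The next theorem shows that it is met after finitely many steps for every $\mathrm{tol}>0$. This needs only $g_D\in H^{1/2}(\Gamma)$ and $g_N\in H^{-1/2}(\Gamma)$, for which neither~\eqref{eq:old} nor the weighted-residual estimator is defined in general. As in the plain convergence proofs~\cite{MSV08,Sie11}, we start from the convergence of the Galerkin solutions to some limit. No rate is claimed.

\begin{theorem}[Convergence]\label{thm:conv}
Algorithm~\ref{alg} yields $\EE_\ell\le\MM_\ell\to0$ as $\ell\to\infty$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:local} and the marking criterion, it suffices to show $\lambda_\ell(\ZZ_\ell)\to0$. Hidden constants are independent of $\ell$.

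\textbf{Step~1 (limits).} The discrete spaces are nested. By the C\'ea lemma, $(u_\ell,\phi_\ell)$ converges in $H^1(\Omega)\times H^{-1/2}(\Gamma)$ to the solution of~\eqref{eq:sym} in the closure of their union. Consequently, $v_\ell$ converges in $H^1(\Omega)$, $\AAA\nabla u_\ell$ converges in $L^2(\Omega)$, and $R_\ell$ converges in $H^1(\Omega)^*$. By~\eqref{eq:continuity} and Theorem~\ref{thm:twosided}, the sequences $\mu_\ell$ and $\nu_\ell$ are bounded.

\textbf{Step~2 (weakly vanishing test functions).} Let $\ZZ_\ell^+$ be the set of vertices of all elements with a vertex in $\ZZ_\ell$. Let $\varepsilon_\ell\coloneqq\max_{z\in\ZZ_\ell^+}h_z$, with $\varepsilon_\ell\coloneqq0$ if $\ZZ_\ell=\emptyset$. Bisection can generate only finitely many simplices above any given diameter, and each of them is bisected at most once. Since neighboring elements have comparable size, $\varepsilon_\ell\to0$. Any sequence with
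\begin{equation}\label{eq:null}
 \norm{\nabla w_\ell}_\Omega\lesssim1\qquad\text{and}\qquad\norm{w_\ell}_\Omega\lesssim\varepsilon_\ell
\end{equation}
thus converges weakly to zero in $H^1(\Omega)$. By Step~1, it satisfies $R_\ell(w_\ell)\to0$ and $\dual{\nabla v_\ell}{\nabla w_\ell}_\Omega\to0$.

\textbf{Step~3 (volume terms).} Let $w_z\in H^1_0(\omega_z)$ be the Riesz representative of $R_\ell$, so that $R_\ell(w_z)=\norm{\nabla w_z}_{\omega_z}^2=\norm{R_\ell}_{-1,z}^2$. By~\eqref{eq:locres}, finite overlap, and the Friedrichs inequality, $w_\ell\coloneqq\sum_{z\in\ZZ_\ell^+}w_z$ satisfies~\eqref{eq:null}. Hence, $\sum_{z\in\ZZ_\ell^+}\norm{R_\ell}_{-1,z}^2=R_\ell(w_\ell)\to0$. For any $\bm\tau\in H^1(\Omega)^d$, the estimate~\eqref{eq:pw} gives
\[
 \sum_{z\in\ZZ_\ell^+}\osc_\ell(\TT_\ell[z])^2\lesssim\varepsilon_\ell^2\bigl(\norm f_\Omega^2+\norm{\nabla\bm\tau}_\Omega^2\bigr)+\norm{\AAA\nabla u_\ell-\bm\tau}_\Omega^2.
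\]
Since $\bm\tau$ can be chosen arbitrarily close to the limit of $\AAA\nabla u_\ell$, the left-hand side tends to zero. Now~\eqref{eq:loceff} shows $\sum_{z\in\ZZ_\ell}\eta_\ell(\TT_\ell[z])^2\to0$.

\textbf{Step~4 (boundary terms).} Consider~\eqref{eq:signs} with $\ZZ=\ZZ_\ell$. The functions $\Pi_av_\ell$ and $\Pi_bs_\ell$ are supported in the marked patches and satisfy~\eqref{eq:null} by~\eqref{eq:Pi}. Thus, the second term in~\eqref{eq:signs} tends to zero by Step~2. For the third term, \eqref{eq:resint} gives
\[
 \abs{\dual{\psi_\ell}{\Pi_bs_\ell}_\Gamma}\le\abs{R_\ell(\Pi_bs_\ell)}+\Bigl(\sum_{z\in\ZZ_\ell}\eta_\ell(\TT_\ell[z])^2\Bigr)^{1/2}\norm{\nabla\Pi_bs_\ell}_\Omega,
\]
which tends to zero by Steps~2 and~3.
\end{proof}

\section{Analytical examples}\label{sec:examples}

In all examples, $\AAA=\mathrm{id}$ and $g_D=g_N=0$. In particular, $\MM_\ell=\eta_\ell+\mu_\ell+\nu_\ell$.

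\subsection{Example 1 (sharpness of the constants)}
Let $f=0$, so that $(u,\phi)=(0,0)$. In each of the following cases, two of the three terms of $\MM_\ell$ vanish and $\EE_\ell=\MM_\ell$. Hence, none of the three constants can be lowered.
\begin{enumerate}[label=\rm(\roman*)]
\item Let $u_\ell\in H^1_0(\Omega)$, $\phi_\ell=0$, and $\bm\sigma_\ell=0$. Then, $U_\ell=0$ and $\EE_\ell=\eta_\ell$.
\item Let $u_\ell$ be harmonic, $\phi_\ell=\gint_1u_\ell$, and $\bm\sigma_\ell=\nabla u_\ell$. The interior representation formula gives $v_\ell=-u_\ell$ and $\uext_\ell=0$. Thus, $\EE_\ell=\mu_\ell$.
\item Let $\dual\chi1_\Gamma=0$, $u_\ell=(\widetilde V\chi)|_\Omega$, $\phi_\ell=\gext_1\widetilde V\chi$, and $\bm\sigma_\ell=\nabla u_\ell$. The exterior representation formula gives $v_\ell=0$ and $\uext_\ell=\widetilde V\chi$. Since $\psi_\ell=\chi$, we get $\EE_\ell=\nu_\ell$.
\end{enumerate}

\subsection{Example 2 (violated flux balance)}
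The estimate~\eqref{eq:old} is stated in~\cite{FPPS26} for fluxes with $\bm\sigma_\ell\cdot\bm n=Q_\ell^\Gamma\Phi_\ell$ and $\Div\bm\sigma_\ell=-Q_\ell^\Omega f+c$, where $c\in\R$ is free. The divergence theorem forces $c=R_\ell(1)/\abs\Omega$. Thus, $c=0$ for Galerkin solutions of~\eqref{eq:sym}. For $c\ne0$, the estimate~\eqref{eq:old} can fail.

To see this, let $f=0$, and let $(u_\ell,\phi_\ell)$ be the exact solution for the right-hand side $1$. It is given by the Newton potential of the indicator function of $\Omega$, which belongs to $C^1(\R^d)$. Then, $G_\ell=0$ and $\Phi_\ell=\phi_\ell$. Admissible choices are $w_\ell=0$ and $\bm\sigma_\ell=\nabla(u_\ell+y_\ell)$, where $y_\ell$ is harmonic with Neumann data $(Q_\ell^\Gamma-1)\phi_\ell$. The right-hand side of~\eqref{eq:old} then tends to zero under uniform refinement, whereas $\EE_\ell$ is a fixed positive number for $d=3$ and infinite for $d=2$.

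So~\eqref{eq:old} needs~\eqref{eq:balance} as a hypothesis in both dimensions. For $d=3$, Theorem~\ref{thm:upper} does not, since $\nu_\ell$ accounts for the defect $\dual{\psi_\ell}1_\Gamma=-R_\ell(1)$.

\subsection{Example 3 (mesh-weighted boundary terms are not efficient)}
The following proposition applies to each of the two terms in the second line of~\eqref{eq:old}. With $g=0$, it also applies to the term $\norm{h_\ell^{1/2}\nabla_\Gamma G_\ell}_\Gamma$ of the weighted-residual estimator~\cite{CS95,AFFKMP13}.

\begin{proposition}\label{prop:counter}
Fix $\Omega$, an initial mesh $\TT_0$ as in Section~\ref{sec:adaptive}, and degrees $p,p'\ge1$ and $q,q'\ge0$. For every $C>0$, there exist $f\in C_c^\infty(\Omega)$ and a refinement $\TT_\ell$ of $\TT_0$ by newest-vertex bisection such that the solution of~\eqref{eq:sym} in $\Sp^p(\TT_\ell)\times\PP^q(\TT_\ell^\Gamma)$ has the following property. Both
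\[
 \min_{g\in\Sp^{p'}(\TT_\ell^\Gamma)}\norm{h_\ell^{1/2}\nabla_\Gamma(G_\ell-g)}_\Gamma
 \qquad\text{and}\qquad
 \min_{\chi\in\PP^{q'}(\TT_\ell^\Gamma)}\norm{h_\ell^{1/2}(\Phi_\ell-\chi)}_\Gamma
\]
are larger than $C\bigl(\EE_\ell+\norm{u-u_\ell}_{H^1(\Omega)}+\norm{\phi-\phi_\ell}_{H^{-1/2}(\Gamma)}+\norm{h_\ell f}_\Omega\bigr)$.
\end{proposition}

\begin{proof}
We place a thin boundary layer on a facet that stays coarse, and resolve the solution away from it. Choose coordinates and an open ball $B_1$ centered at $0\in\Gamma$ such that $B_1\cap\Omega=B_1\cap\{x_d<0\}$ and $\Omega\not\subset\overline{B_1}$. Let $B_2\coloneqq\frac12B_1$.

\textbf{Step~1 (meshes).} Obtain $\TT_{\ell+1}$ from $\TT_\ell$ by marking all elements that are not contained in $B_2$ and taking the coarsest conforming refinement. The maximal diameter of these elements tends to zero. For large $\ell$, the marked elements therefore have distance at least some $\delta>0$ from the origin. By~\cite[Theorem~5.2]{Ste08}, each simplex $T'$ created by refining a marked element $T$ and restoring conformity satisfies $\dist(T,T')\lesssim h_{T'}$. If $0\in T'$, then $\delta\le\dist(T,T')+h_{T'}\lesssim h_{T'}$. Hence, the elements containing the origin are eventually no longer refined, and some facet $F\subset B_2$ belongs to $\TT_\ell^\Gamma$ for all large $\ell$.

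Fix a ball $B_3\subset B_2$ centered on $F$ with $B_3\cap\Gamma\subset F$. Let $F'$ be the intersection of $\Gamma$ with the concentric ball of half the radius. From now on, constants are independent of $\ell$ and of the parameter $k$ introduced next.

\textbf{Step~2 (data).} For $k\ge1$, the function $\Theta_k(x)\coloneqq k^{-1/2}e^{kx_d}\cos(kx_1)$ is harmonic and satisfies $\norm{\Theta_k}_{H^1(B_1\cap\Omega)}\lesssim1$. Fix $x_*\in\Omega\setminus\overline{B_1}$. The inversion centered at $x_*$ maps $\overline{B_1}$ onto a closed ball, near which the Kelvin transform of $\Theta_k$ is harmonic. On this ball, the Kelvin transform is the $C^1$ limit of its Taylor polynomials, which are harmonic. Transforming back, we find a harmonic function $Z$ on $\R^d\setminus\{x_*\}$ and a constant $c$ with
\begin{equation}\label{eq:runge}
 \norm{Z-\Theta_k}_{C^1(\overline{B_1})}\le1\qquad\text{and}\qquad Z(x)-c=\OO(\abs x^{-1})\quad\text{as }\abs x\to\infty.
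\end{equation}
Here, $c$ and the constant in the decay condition may depend on $k$. Let $\widetilde u\in C^\infty(\R^d)$ coincide with $Z-c$ outside a small closed ball in $\Omega\setminus\overline{B_1}$ around $x_*$, and set $f\coloneqq-\Delta\widetilde u\in C_c^\infty(\Omega)$. Then, $u=\widetilde u|_\Omega$ and $\uext=\widetilde u|_{\Oext}$ solve~\eqref{eq:problem}, and $u+c=Z$ in $B_1\cap\Omega$.

\textbf{Step~3 (bounded error).} Fix $\xi\in C_c^\infty(B_1)$ with $\xi=1$ on $B_2$. By~\eqref{eq:runge}, $\norm{\xi Z}_{H^1(\Omega)}\lesssim1$. Since $\dual{\xi\phi}w_\Gamma=\dual{\nabla Z}{\nabla(\xi w)}_{B_1\cap\Omega}$ for all $w\in H^1(\Omega)$, we also have $\norm{\xi\phi}_{H^{-1/2}(\Gamma)}\lesssim1$. The remainder $u-\xi Z$ is smooth, and it is constant on $B_2\cap\Omega$. The remainder $(1-\xi)\phi$ is piecewise smooth, and it vanishes on $B_2\cap\Gamma$. By Step~1, their best approximation errors in $H^1(\Omega)$ and $L^2(\Gamma)$ tend to zero as $\ell\to\infty$, and so does $\norm{h_\ell f}_\Omega$. The C\'ea lemma and~\eqref{eq:continuity} thus provide $\ell=\ell(k)$ with $F\in\TT_\ell^\Gamma$ and
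\begin{equation}\label{eq:bounded}
 \EE_\ell+\norm{\nabla v_\ell}_\Omega+\norm{e_\ell}_{H^1(\Omega)}+\norm{\phi-\phi_\ell}_{H^{-1/2}(\Gamma)}+\norm{h_\ell f}_\Omega\lesssim1.
\end{equation}

\textbf{Step~4 (local form of the null field).} On $F$, the functions $a\coloneqq u_\ell+c$ and $b\coloneqq\phi_\ell$ are polynomials in $x'=(x_1,\dots,x_{d-1})$ of degree at most $p$ and $q$. By Step~3, $\norm a_F\lesssim1$, and $\abs{\dual bw_F}\lesssim\norm w_{H^1(\Omega)}$ for all $w\in C_c^\infty(B_3)$. Since all norms on a finite-dimensional space are equivalent, the coefficients of $a$ and $b$ are bounded. The same then holds for the harmonic polynomial
\[
 P(x)\coloneqq\sum_{j\ge0}\Bigl(\frac{x_d^{2j}}{(2j)!}(-\Delta_{x'})^ja(x')+\frac{x_d^{2j+1}}{(2j+1)!}(-\Delta_{x'})^jb(x')\Bigr),
\]
which satisfies $P=a$ and $\partial_dP=b$ on $F$. Define
\[
 y\coloneqq Z-P-v_\ell\quad\text{in }B_3\cap\Omega\qquad\text{and}\qquad y\coloneqq\eext_\ell\quad\text{in }B_3\cap\Oext.
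\]
Both pieces are harmonic, and their Cauchy data on $B_3\cap\Gamma$ agree by~\eqref{eq:cauchy}. Hence, $y$ is harmonic in $B_3$. From~\eqref{eq:runge} and~\eqref{eq:bounded}, we get $\norm{\nabla y}_{B_3}\lesssim1$, and the mean value property gives $\abs{\nabla y}\lesssim1$ on $F'$. Therefore, $\abs{\nabla v_\ell-\nabla\Theta_k}\lesssim1$ on $F'$. Recalling $\Phi_\ell=\phi_\ell+N_\ell$, we conclude that
\[
 \abs{\partial_1G_\ell+k^{1/2}\sin(kx_1)}+\abs{\Phi_\ell-k^{1/2}\cos(kx_1)}\lesssim1\qquad\text{on }F'.
\]

\textbf{Step~5 (conclusion).} As $k\to\infty$, the functions $\sin(kx_1)$ and $\cos(kx_1)$ tend weakly to zero in $L^2(F')$, and their squared norms tend to $\abs{F'}/2$. Their squared distances from any fixed space of polynomials thus tend to $\abs{F'}/2$ as well. Since $h_\ell\ge\diam(F)$ on $F$, both minima in the statement are $\gtrsim k^{1/2}$ for large $k$. In view of~\eqref{eq:bounded}, this proves the claim.
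\end{proof}

For the same data and meshes and $r\ge p$, Theorem~\ref{thm:twosided} gives $\MM_\ell\le C_{\rm eff}(\EE_\ell+\norm{h_\ell f}_\Omega)$ with a fixed constant. Hence, the ratio of the right-hand side of~\eqref{eq:old} to $\MM_\ell$ is unbounded, however $\bm\sigma_\ell$ and $w_\ell$ are chosen in~\eqref{eq:old}. Note that the data and the mesh in Proposition~\ref{prop:counter} depend on $C$. The proposition excludes an efficiency constant that is uniform in the data. It does not contradict the efficiency observed in experiments for fixed data.

\begin{thebibliography}{99}

\bibitem{AFFKMP13}
M.~Aurada, M.~Feischl, T.~F\"uhrer, M.~Karkulik, J.~M.~Melenk, and D.~Praetorius.
Classical FEM-BEM coupling methods: nonlinearities, well-posedness, and adaptivity.
\emph{Comput. Mech.} 51, 2013.

\bibitem{AFFKP13}
M.~Aurada, M.~Feischl, T.~F\"uhrer, M.~Karkulik, and D.~Praetorius.
Efficiency and optimality of some weighted-residual error estimator for adaptive 2D boundary element methods.
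\emph{Comput. Methods Appl. Math.} 13, 2013.

\bibitem{Beb03}
M.~Bebendorf.
A note on the Poincar\'e inequality for convex domains.
\emph{Z. Anal. Anwend.} 22, 2003.

\bibitem{BPS09}
D.~Braess, V.~Pillwein, and J.~Sch\"oberl.
Equilibrated residual error estimates are $p$-robust.
\emph{Comput. Methods Appl. Mech. Engrg.} 198, 2009.

\bibitem{BS99}
U.~Brink and E.~P.~Stephan.
Implicit residual error estimators for the coupling of finite elements and boundary elements.
\emph{Math. Methods Appl. Sci.} 22, 1999.

\bibitem{BFPP26}
M.~Brunner, A.~Freiszlinger, D.~Pauly, and D.~Praetorius.
Optimal convergence of adaptive BEM driven by functional-type error estimators.
Preprint, arXiv:2608.04556, 2026.

\bibitem{Car96}
C.~Carstensen.
A posteriori error estimate for the symmetric coupling of finite elements and boundary elements.
\emph{Computing} 57, 1996.

\bibitem{CS95}
C.~Carstensen and E.~P.~Stephan.
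Adaptive coupling of boundary elements and finite elements.
\emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 29, 1995.

\bibitem{CV22}
T.~Chaumont-Frelet and M.~Vohral\'ik.
Constrained and unconstrained stable discrete minimizations for $p$-robust local reconstructions in vertex patches in the de Rham complex.
\emph{Found. Comput. Math.}; cited from arXiv:2208.05870.

\bibitem{DM99}
P.~Destuynder and B.~M\'etivet.
Explicit error bounds in a conforming finite element method.
\emph{Math. Comp.} 68, 1999.

\bibitem{Dor96}
W.~D\"orfler.
A convergent adaptive algorithm for Poisson's equation.
\emph{SIAM J. Numer. Anal.} 33, 1996.

\bibitem{EV15}
A.~Ern and M.~Vohral\'ik.
Polynomial-degree-robust a posteriori estimates in a unified setting for conforming, nonconforming, discontinuous Galerkin, and mixed discretizations.
\emph{SIAM J. Numer. Anal.} 53, 2015.

\bibitem{EV20}
A.~Ern and M.~Vohral\'ik.
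Stable broken $H^1$ and $H(\mathrm{div})$ polynomial extensions for polynomial-degree-robust potential and flux reconstruction in three space dimensions.
\emph{Math. Comp.} 89, 2020.

\bibitem{Fae02}
B.~Faermann.
Localization of the Aronszajn--Slobodeckij norm and application to adaptive boundary element methods. Part~II. The three-dimensional case.
\emph{Numer. Math.} 92, 2002.

\bibitem{FPPS26}
A.~Freiszlinger, D.~Pauly, D.~Praetorius, and M.~Schomburg.
New a posteriori error estimates for full-space transmission problems.
Preprint, arXiv:2602.14588, 2026.

\bibitem{KPPRS21}
S.~Kurz, D.~Pauly, D.~Praetorius, S.~Repin, and D.~Sebastian.
Functional a posteriori error estimates for boundary element methods.
\emph{Numer. Math.} 147, 2021.

\bibitem{McL00}
W.~McLean.
\emph{Strongly elliptic systems and boundary integral equations}.
Cambridge University Press, 2000.

\bibitem{MSV08}
P.~Morin, K.~G.~Siebert, and A.~Veeser.
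A basic convergence result for conforming adaptive finite elements.
\emph{Math. Models Methods Appl. Sci.} 18, 2008.

\bibitem{MS99}
P.~Mund and E.~P.~Stephan.
An adaptive two-level method for the coupling of nonlinear FEM-BEM equations.
\emph{SIAM J. Numer. Anal.} 36, 1999.

\bibitem{PRVW20}
J.~Pape\v z, U.~R\"ude, M.~Vohral\'ik, and B.~Wohlmuth.
Sharp algebraic and total a posteriori error bounds for $h$ and $p$ finite elements via a multilevel approach. Recovering mass balance in any situation.
\emph{Comput. Methods Appl. Mech. Engrg.} 371, 2020.

\bibitem{PGZ96}
G.~H.~Paulino, L.~J.~Gray, and V.~Zarikian.
Hypersingular residuals---a new approach for error estimation in the boundary element method.
\emph{Internat. J. Numer. Methods Engrg.} 39, 1996.

\bibitem{Pau}
D.~Pauly.
On the linear transmission problem for the Laplacian: analysis and a posteriori error estimates.
Unpublished notes, available from the author's web page.

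\bibitem{PW60}
L.~E.~Payne and H.~F.~Weinberger.
An optimal Poincar\'e inequality for convex domains.
\emph{Arch. Rational Mech. Anal.} 5, 1960.

\bibitem{PS47}
W.~Prager and J.~L.~Synge.
Approximations in elasticity based on the concept of function space.
\emph{Quart. Appl. Math.} 5, 1947.

\bibitem{Rep08}
S.~Repin.
\emph{A posteriori estimates for partial differential equations}.
De Gruyter, 2008.

\bibitem{Say09}
F.-J.~Sayas.
The validity of Johnson--N\'ed\'elec's BEM--FEM coupling on polygonal interfaces.
\emph{SIAM J. Numer. Anal.} 47, 2009.

\bibitem{SS00}
H.~Schulz and O.~Steinbach.
A new a posteriori error estimator in adaptive direct boundary element methods: the Dirichlet problem.
\emph{Calcolo} 37, 2000.

\bibitem{Sie11}
K.~G.~Siebert.
A convergence proof for adaptive finite elements without lower bound.
\emph{IMA J. Numer. Anal.} 31, 2011.

\bibitem{Ste08}
R.~Stevenson.
The completion of locally refined simplicial partitions created by bisection.
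\emph{Math. Comp.} 77, 2008.

\end{thebibliography}

\end{document}
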